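\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

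\begin{document}

\title[Independence of the spectra of overlapping marginals]{On the independence of the spectra of the overlapping marginals\\ of a random quantum state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic joint law of all the eigenvalues of the balanced marginals of a uniformly random multipartite pure state. For $2r$ parties of dimension $N$, the spectra across the balanced bipartitions are within total variation distance $O(N^{-c})$ of independent fixed-trace Laguerre ensembles, even though the subsystems overlap. The same is true for exponentially many well separated bipartitions of $n$ qubits. The proof relies on a delocalization estimate for the Schmidt vectors of one bipartition in the Schmidt basis of another. As an application, we find the limit laws of the extreme Schmidt coefficients over all balanced bipartitions.
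\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entanglement of a random bipartite pure state is an exactly solvable problem of random matrix theory. If $\psi$ is uniform on the unit sphere of $\mathbb C^M\otimes\mathbb C^M$, the ordered eigenvalues of its marginal have the fixed-trace Laguerre law
\[
\dd\LP_M(\lambda)\ \propto\ \delta\Big(1-\sum_i\lambda_i\Big)\prod_{i<l}(\lambda_i-\lambda_l)^2\,\dd\lambda ,\qquad \lambda_1\ge\dots\ge\lambda_M\ge0,
\]
found by Lloyd and Pagels \cite{LP88}. Page's entropy formula \cite{Pag93} and the laws of the extreme Schmidt coefficients \cite{Nec07,MBL08} all come from this density.

A state of many parties has one such spectrum for each bipartition, and its entanglement is described by all of them together. The corresponding random matrices are very dependent: they have the same entries, arranged in different ways. Dartois, Lionni and Nechita \cite{DLN18} raised the problem of finding the joint distribution of overlapping marginals, and proved that the balanced ones are asymptotically free. Freeness is a law of large numbers for traces of fixed degree. It does not see the fluctuations of the spectra, nor any individual eigenvalue. This leaves a basic question open:

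\medskip
\emph{What replaces the Lloyd--Pagels law when several overlapping marginals of the same random state are observed at once?}
\medskip

The marginals themselves cannot be independent, since $\rho_{AB}$ and $\rho_{AC}$ have the same partial trace $\rho_A$. We show that their spectra become independent in total variation. Here are two cases of our main result, Theorem~\ref{thm:main}. In both, $c>0$ is an absolute constant.

\begin{theorem*}
Let $\psi$ be a uniformly random pure state of $2r$ parties of dimension $N$. Let $\lambda^S$ be the list of all $N^r$ eigenvalues of its marginal on $S$, where $S$ runs over one side of each of the $K=\frac12\binom{2r}{r}$ balanced bipartitions. Then
\[
\TV\big(\mathrm{Law}((\lambda^S)_S),\ \LP_{N^r}^{\otimes K}\big)\le C_r\,N^{-c}.
\]
\end{theorem*}

The local dimension may also stay fixed while the number of parties grows.

\begin{theorem*}
Let $\psi$ be a uniformly random pure state of $n$ qubits, with $n$ even. Take $K$ sets of $n/2$ qubits such that any two of them satisfy $|S\cap T|\ge\varepsilon n$ and $|S\setminus T|\ge\varepsilon n$. Then the joint law of their spectra is within total variation distance $C_\varepsilon K^32^{-c\varepsilon n}$ of the product law.
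\end{theorem*}

Thus no test, even with exact knowledge of all these eigenvalues, can tell asymptotically whether they come from one random state or from $K$ independent ones. Every convergence in law known for one entanglement spectrum, at any scale, holds jointly with independent limits. Proposition~\ref{prop:lower} shows that a separation between the bipartitions is necessary, and that the rate in the first theorem cannot be better than polynomial. We have not optimized $c$, and we do not treat bipartitions whose sides have different dimensions.

The proof has three ingredients. The first is a multiscale argument which controls the overlaps between Schmidt vectors of different bipartitions. It uses the fact that mixing nearby Schmidt vectors of one bipartition preserves the law of the state and has a much smaller effect on the other marginals. The second is an integration by parts formula along the Ornstein--Uhlenbeck semigroup, whose error term is a matrix of such overlaps. The first ingredient only shows that this matrix is essentially bounded in Hilbert--Schmidt norm. The third ingredient is a further integration by parts, in the directions of the Schmidt vectors, which makes its contribution small.

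Let us place this among earlier results. For disjoint subsystems, the joint eigenvalue law was computed by Christandl, Doran, Kousidis and Walter \cite{CDKW14} with Duistermaat--Heckman measures. Their method needs commuting group actions, which overlapping subsystems do not provide. The moment results of \cite{DLN18} were extended to flattenings of general random tensors in \cite{DMN23}; see \cite{MP20} for partial transposes and \cite{BB24,NP25} for tensor versions of freeness. For coupled matrices, independence of local statistics was proved by Figalli and Guionnet \cite{FG16} at weak coupling, and by Kolupaiev \cite{Kol25} for finitely many bulk eigenvalues under a weak non-degeneracy assumption on the joint covariance. Neither result applies to matrices with the same entries. To our knowledge, even the independence of the smallest eigenvalues of two overlapping marginals was not known.

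The principle that small eigenvector overlaps decouple two Dyson Brownian motions is taken from Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES23}. There and in \cite{CEHK24}, overlaps are bounded with two-resolvent local laws, which we do not need. Our mixing of eigenvectors is related to the eigenvector moment flow of Bourgade and Yau \cite{BY17}. The combination of a Stein kernel with a semigroup follows Ledoux, Nourdin and Peccati \cite{LNP15}, and infinitesimal rotations are used in Stein's method in \cite{CM08}.

Section~\ref{sec:one} collects what we need about a single marginal. Section~\ref{sec:two} compares the Schmidt bases of two bipartitions, which is a four-partite problem. Section~\ref{sec:many} contains the main theorem and its applications.

\section{The eigenvalue distribution of a single marginal}\label{sec:one}

\subsection{Random states and Schmidt bases}

Let $\cH=\mathbb C^{N_1}\otimes\dots\otimes\mathbb C^{N_n}$ have dimension $M^2$, with $M\ge2$. A set $S$ of tensor factors is a \emph{balanced cut} if $\dim\cH_S=M$. A vector $Y\in\cH_S\otimes\cH_{S^c}$ is then an $M\times M$ matrix, whose operator norm we denote by $\|Y\|_S$. We write $|\cdot|$ for Euclidean norms and $\rho_S[x]$ for the marginal of $xx^*$ on $\cH_S$.

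Let $\psi$ be uniform on the unit sphere of $\cH$, and put $\Psi=\sqrt M\psi$. Its Schmidt decomposition across $S$ is
\[
\Psi=\sum_{i=1}^M s_ie_i,\qquad e_{il}:=u_i\otimes v_l,\quad e_i:=e_{ii},\qquad s_1>\dots>s_M>0 .
\]
The spectrum of $\rho_S[\psi]$ is $\lambda^S=(s_i^2/M)_i$, and $|s|^2=M$. We choose the free phases uniformly at random. Then $s$, $(u_i)$ and $(v_i)$ are independent, and the two bases are Haar distributed. Let $\tau>0$ be independent of $\Psi$, with $M^2\tau^2$ a Gamma variable of parameter $M^2$. Then $\tau\Psi$ has independent complex Gaussian entries of variance $1/M$.

An event is \emph{overwhelming} if its complement has probability $O(M^{-a})$ for every $a$. We write $Z\prec\Phi$, or $Z=O_\prec(\Phi)$, if $|Z|\le M^\varepsilon\Phi$ is overwhelming for every $\varepsilon>0$, uniformly in all indices. For example, $\tau-1\prec1/M$. If $\E|Z|^p\le M^{O(1)}$ for some fixed $p>1$, H\"older's inequality turns $Z\prec\Phi$ into $\E|Z|\prec\E\Phi+M^{-100}$. Whenever we take expectations, this moment condition is evident or follows from Lemma~\ref{lem:spec}(d). Implicit constants may depend on the parameter $\delta$ introduced in Section~\ref{sec:two}.

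We use two facts about Haar measure. First, a function $f$ on $\mathrm U(M)$ or $\mathrm U(M)^2$ which is $\ell$-Lipschitz for the Hilbert--Schmidt norm satisfies
\begin{equation}\label{eq:conc}
\Prob(|f-\E f|>x)\le4\exp(-c_0Mx^2/\ell^2),
\end{equation}
with $c_0>0$ absolute \cite{MM13}. Second, if $x$ is uniform on the unit sphere of $\mathbb C^m$ and $O\ge0$, then
\begin{equation}\label{eq:exp}
\E\exp\Big(\frac{m\ip{x}{Ox}}{2\Tr O}\Big)\le2 .
\end{equation}
This follows from $\E|x_1|^{2k}\le k!/m^k$ and convexity.

Define the weights
\[
w_{il}=|s_i-s_l|^{-1}\quad(l\ne i),\qquad w_{ii}=s_i^{-1},\qquad \omega_i=\sum_lw_{il}.
\]
Both $s_i$ and $e_i$ are smooth functions of $\Psi\in\cH$ as long as the singular values are simple and positive. In the direction $Z=\sum z_{il}e_{il}$, first order perturbation theory gives $\dd s_i[Z]=\Re z_{ii}$ and
\begin{equation}\label{eq:de}
\dd e_i[Z]=\frac{\ii\Im z_{ii}}{s_i}\,e_i+\sum_{l\ne i}\frac{(s_iz_{li}+s_l\bar z_{il})e_{li}+(s_iz_{il}+s_l\bar z_{li})e_{il}}{s_i^2-s_l^2}.
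\end{equation}
In particular,
\begin{equation}\label{eq:debound}
|\ip{Z'}{\dd e_i[Z]}|\le\sum_lw_{il}\,(|z_{il}|+|z_{li}|)\,(|z'_{il}|+|z'_{li}|).
\end{equation}

\subsection{The location of the eigenvalues}

Let $\nu$ be the quarter-circle law, with density $\varrho(x)=\pi^{-1}\sqrt{4-x^2}$ on $[0,2]$. Our input from random matrix theory is the rigidity estimate
\begin{equation}\label{eq:rigid}
\sup_{\Delta\text{ interval}}\big|\#\{i:s_i\in\Delta\}-M\nu(\Delta)\big|\prec1,\qquad (s_1-2)_+\prec M^{-2/3}.
\end{equation}
For the Gaussian matrix $\tau\Psi$, the first bound is the counting form of the rigidity estimate stated after \cite[Theorem 1.1]{AEK14}, and the second is in \cite{LR10}. Both pass to $\Psi$ because $\tau-1\prec1/M$. For $\eta>0$, put
\[
I_i(\eta)=\{l:|s_l-s_i|\le\eta\},\qquad \phi_\eta(x)=(1+x^2/\eta^2)^{-1}.
\]

\begin{lemma}\label{lem:spec}
The following estimates hold, the first two simultaneously for all $i$ and $\eta>0$.
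\begin{enumerate}
\item[(a)] $|I_i(\eta)|\prec1+M\eta$.
\item[(b)] $\sum_l\phi_\eta(s_l-s_i)\prec|I_i(\eta)|$.
\item[(c)] $\max_i(s_i-s_{i+1})\prec M^{-2/3}$ and $\sum_i(s_i-s_{i+1})^2\prec M^{-1}$.
\item[(d)] $(\E|\omega|^{3/2})^{2/3}\prec M^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:rigid}. For (b), let $m(\eta)=1+M\nu([s_i-\eta,s_i+\eta])$. Since $i\in I_i(\eta)$, we have $m(\eta)\prec|I_i(\eta)|\prec m(\eta)$. The square root decay of $\varrho$ and the bound on $s_1$ give $m(2^k\eta)\prec2^{3k/2}m(\eta)$. The sum in (b) is $\lesssim\sum_{k\ge0}4^{-k}|I_i(2^k\eta)|$, and (b) follows.

For (c), each gap has $\nu$-mass $\prec1/M$, which gives the first bound. The squared length of an interval $\Delta\subset[0,2]$ is at most $\nu(\Delta)\int_\Delta\varrho^{-1}$, and $\varrho^{-1}$ is integrable. This gives the second bound, the part above $2$ being negligible.

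For (d), let $W=\sum_{i,l}w_{il}^2$. The variables $x_i=M\tau^2s_i^2$ have density proportional to $V^2e^{-\sum x_i}$, where $V$ is the Vandermonde determinant. The polynomials $\sum\partial_iV$ and $\sum x_i\partial_i^2V$ vanish, being antisymmetric and of lower degree than $V$. Integrating $\sum_i\partial_i(x_ie^{-\sum x_l}V\partial_iV)$ over $\mathbb R_+^M$ therefore gives
\[
\E\sum_{i\ne l}\frac{x_i}{(x_i-x_l)^2}=\E\sum_ix_i\Big(\frac{\partial_iV}{V}\Big)^2=\binom M2 .
\]
Also, $x_M$ is exponential with rate $M$ \cite{Ede88}. We have $w_{il}^2\le2M\tau^2(x_i+x_l)/(x_i-x_l)^2$ and $w_{ii}^2\le M\tau^2/x_M$. As $\tau$ is independent of $W$, it follows that $\Prob(W>yM^3)\lesssim1/y$. By (a), the indices $l\notin I_i(1/M)$ contribute $O_\prec(M)$ to $\omega_i$, and there are $O_\prec(1)$ other indices. Hence $|\omega|^2\prec M^3+W$. Since $|\omega|^2\le MW$ always holds, (d) follows.
\end{proof}

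\subsection{The Ornstein--Uhlenbeck semigroup}\label{sec:OU}

Let $Y'$ be a $K$-tuple of independent Gaussian matrices, each distributed as $\tau\Psi$. Let $\mu_0$ be the law of the vector $\sigma=(\sigma_\alpha)\in\mathbb R^{KM}$ of their singular values, ordered within each matrix. Each matrix contributes to its density a factor
\[
\prod_i\sigma_ie^{-M\sigma_i^2}\prod_{i<l}(\sigma_i^2-\sigma_l^2)^2 .
\]
We write $b=(b_\alpha)$ for minus the gradient of the logarithm of this density.

Let $F(\sigma)$ be continuous with $|F|\le1$. Regard it as a function of $K$ matrices and set
\[
G_t(Y)=\E F\big(e^{-t}Y+\sqrt{1-e^{-2t}}\,Y'\big).
\]
This is again a function of the singular values, and we identify it with its restriction to real diagonal matrices. It has the same $\mu_0$-mean as $F$, and
\begin{equation}\label{eq:L}
\partial_tG_t=\cL G_t,\qquad \cL=\frac1{2M}\sum_\alpha(\partial_\alpha^2-b_\alpha\partial_\alpha).
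\end{equation}
By Gaussian integration by parts, $\nabla^mG_t(Y)$ is a multiple of the $m$-th Hermite coefficient of a function bounded by $1$. Bessel's inequality gives
\begin{equation}\label{eq:smooth}
\|\nabla^mG_t\|_{\HS}\le\sqrt{m!}\,\Big(\frac{2M}{e^{2t}-1}\Big)^{m/2}\le\sqrt{m!}\,\Big(\frac Mt\Big)^{m/2}
\end{equation}
at every point. The bound persists for the derivatives in $\sigma$, by restriction.

\section{The four-partite case: relative position of two Schmidt bases}\label{sec:two}

Two balanced cuts $S$ and $T$ split the system into four parts $A,B,C,D$, with $S=AB$ and $T=AC$. Their dimensions satisfy $N_A=N_D$, $N_B=N_C$ and $N_AN_B=M$. We define the \emph{separation} of the two cuts by
\[
N(S,T)=\min(N_A,N_B).
\]
In this section we assume $N(S,T)\ge M^\delta$ for a fixed $\delta\in(0,1/2]$, and we put
\[
\kappa=M^{-\delta/12}.
\]
Replacing $T$ by $T^c$ if necessary, we take $N_B\le N_A$. Objects attached to $T$ carry a prime, as in $s'_j$ and $e'_{jm}=u'_j\otimes v'_m$. Every statement below also holds with $S$ and $T$ exchanged.

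\subsection{Rotating a block of Schmidt vectors}

Let $I$ be an interval of indices which depends only on $s$, and let $\theta_I=\max_{i,l\in I}|s_i-s_l|$. Draw an independent Haar unitary $g\in\mathrm U(|I|)$. For $i\in I$, replace $u_i$ and $v_i$ by
\[
\tilde u_i=\sum_{l\in I}g_{li}u_l,\qquad\tilde v_i=\sum_{l\in I}\bar g_{li}v_l ,
\]
and leave the other vectors unchanged. We call this \emph{rotating $I$}. Objects attached to $\tilde\Psi=\sum_is_i\tilde u_i\otimes\tilde v_i$ carry a tilde. The operation preserves the joint law of $s$ and the two bases. Put $h_T=\rho_T[\Psi]^{1/2}=\sum_js'_ju'_ju_j'^*$, and define $h_{T^c}$ and $h_S$ in the same way.

\begin{lemma}\label{lem:rot}
After rotating $I$,
\[
\|\tilde h_T-h_T\|+\|\tilde h_{T^c}-h_{T^c}\|\prec\theta_I\big(\sqrt{|I|/M}+\kappa\big)+M^{-2}.
\]
If several disjoint intervals are rotated independently, the left side is $\prec\max_I\theta_I+M^{-2}$. Moreover, $\|e_i\|_T\prec\kappa^2$.
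\end{lemma}

\begin{proof}
Condition on $s$. For unit vectors $x\in\cH_A$ and $y\in\cH_B$, the quantity $(\sum_{i\in I}|\ip{u_i}{x\otimes y}|^2)^{1/2}$ is $1$-Lipschitz in the basis $(u_i)$ and has mean at most $\sqrt{|I|/M}$. Apply \eqref{eq:conc} on $1/4$-nets, which have size $e^{O(N_A)}$. Since $N_A/M=1/N_B\le\kappa^2$, we get
\begin{equation}\label{eq:sep}
\sup_{x,y}\ \sum_{i\in I}|\ip{u_i}{x\otimes y}|^2\prec|I|/M+\kappa^2 .
\end{equation}
The case $|I|=1$, together with its analogue for $v_i$, gives $\|e_i\|_T\prec\kappa^2$.

Fix $i_0\in I$ and let $Y=\sum_{i\in I}(s_i-s_{i_0})e_i$. Let $Z$ be a unit vector which is a product across $T$, and put $z_i=(u_i^*\otimes1)Z$. The marginal of $Z$ on $AB$ is a product state, so $\sum_{i\in I}|z_i|^2$ is at most the supremum in \eqref{eq:sep}. Given $(u_i)$, the number $\ip ZY$ is a centered linear function of $(v_i)$, with Lipschitz constant at most $\theta_I(\sum_{i\in I}|z_i|^2)^{1/2}$. Using \eqref{eq:conc} on a net of $e^{O(M)}$ such vectors $Z$, we obtain
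\[
\|Y\|_T\prec\theta_I\big(\sqrt{|I|/M}+\kappa\big).
\]
The same holds for $\tilde Y$, which has the same law. The rotation fixes $\sum_{i\in I}e_i$, so $\tilde\Psi-\Psi=\tilde Y-Y$. For several intervals, we apply the same argument to the sum of the vectors $Y$ and use $\sum_i|z_i|^2=1$. It remains to pass to absolute values of matrices. This costs a logarithm, by Kato's inequality \cite{Kat73}:
\[
\big\|(X^*X)^{1/2}-(\tilde X^*\tilde X)^{1/2}\big\|\le\frac2\pi\|X-\tilde X\|\Big(2+\log\frac{\|X\|+\|\tilde X\|}{\|X-\tilde X\|}\Big).\qedhere
\]
\end{proof}

We compare spectral projections before and after a rotation with the next lemma.

\begin{lemma}\label{lem:dom}
If $\Lambda$ and $\tilde\Lambda$ are Hermitian and $\|\Lambda-\tilde\Lambda\|\le\eta$, then $\mathbf 1_{[-\eta,\eta]}(\tilde\Lambda)\le5\phi_\eta(\Lambda)$.
\end{lemma}

\begin{proof}
Let $P$ be the projection on the left. A unit vector $x$ in its range satisfies $|\Lambda x|\le2\eta$. Hence $\|\phi_\eta(\Lambda)^{-1/2}P\|^2\le5$, which is equivalent to the claim.
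\end{proof}

\subsection{Delocalization}

The next theorem says that a vector $e'_{jm}$ puts on each diagonal of the basis $(e_{il})$ no more weight than an independent random vector would, up to a factor $M^\varepsilon$.

\begin{theorem}\label{thm:deloc}
Uniformly in $j,m$ and $d\in\mathbb Z$,
\[
\sum_i|\ip{e_{i,i+d}}{e'_{jm}}|^2\prec\frac1M .
\]
\end{theorem}

\begin{proof}
\emph{First step.} Let $o_{ij}=\Tr(\rho_A[u_i]\rho_A[u'_j])\ge0$. We show that
\begin{equation}\label{eq:o}
o_{ij}\prec1/N_A .
\end{equation}
Fix $\varepsilon\in(0,\delta/6]$. Call a scale $\eta$ \emph{good} if, for all $i$ and $j$,
\[
\frac1{|I_i(\eta)|}\sum_{l\in I_i(\eta)}o_{lj}\prec\frac{M^{2\varepsilon}}{N_A}
\qquad\text{and}\qquad
\frac1{|I'_j(\eta)|}\sum_{m\in I'_j(\eta)}o_{im}\prec\frac{M^{2\varepsilon}}{N_A}.
\]
All row and column sums of $(o_{ij})$ equal $M/N_A$. By \eqref{eq:rigid}, the bounds $|I_i(M^{-\varepsilon})|,|I'_j(M^{-\varepsilon})|\ge M^{1-2\varepsilon}$ are overwhelming. So $M^{-\varepsilon}$ is good. We claim that if $\eta\in[M^{-1},M^{-\varepsilon}]$ is good, then so is $\eta_1=\eta M^{-\varepsilon/4}$.

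Fix $i,j$, and rotate the interval $J=I'_j(\eta)$ of the cut $T$. By Lemmas~\ref{lem:rot} and~\ref{lem:spec}(a), we have $\|\tilde h_S-h_S\|\prec\eta M^{-\varepsilon/2}$. Thus the event $\|\tilde h_S-h_S\|\le\eta_1$ is overwhelming. On it, Lemma~\ref{lem:dom}, applied to $h_S-\tilde s_i$ and $\tilde h_S-\tilde s_i$, gives
\[
\sum_{l\in\tilde I_i(\eta_1)}\tilde o_{lj}\le5\sum_l\phi_{\eta_1}(s_l-\tilde s_i)\Tr\big(\rho_A[u_l]\rho_A[\tilde u'_j]\big).
\]
Given $\Psi$, the vector $\tilde u'_j$ is uniform on the unit sphere of the span of $(u'_m)_{m\in J}$, and each trace is a nonnegative quadratic form in it. By \eqref{eq:exp}, each trace is $\prec|J|^{-1}\sum_{m\in J}o_{lm}\prec M^{2\varepsilon}/N_A$. By Weyl's inequality $|s_l-\tilde s_l|\le\eta_1$, so Lemma~\ref{lem:spec}(b) gives
\[
\sum_l\phi_{\eta_1}(s_l-\tilde s_i)\le3\sum_l\phi_{\eta_1}(\tilde s_l-\tilde s_i)\prec|\tilde I_i(\eta_1)| .
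\]
This proves the first condition at scale $\eta_1$ for $\tilde\Psi$, hence for $\Psi$. The second condition is symmetric, and the claim follows.

After $O(1/\varepsilon)$ iterations we reach a good scale below $1/M$, at which the intervals have size $\prec1$. Hence $o_{ij}\prec M^{2\varepsilon}/N_A$. As $\varepsilon$ is arbitrary, \eqref{eq:o} holds.

\emph{Second step.} The marginal of $e'_{jm}$ on $AB$ is $\rho_A[u'_j]\otimes\rho_B[v'_m]$. The vector $v'_m$ is uniform in $\cH_B\otimes\cH_D$ and $N_B\le N_D$. So $\|\rho_B[v'_m]\|\prec1/N_B$, by the net argument used for \eqref{eq:sep}. Therefore
\begin{equation}\label{eq:onesided}
|(u_i^*\otimes1)e'_{jm}|^2\le o_{ij}\,\|\rho_B[v'_m]\|\prec1/M .
\end{equation}

\emph{Third step.} Fix $\varepsilon>0$ and a $1/M$-net, of size $e^{O(M\log M)}$, of the unit vectors which are products across $T$. Condition on $(u_i)$. Keep the points $Z$ of the net for which all the vectors $z_i=(u_i^*\otimes1)Z$ satisfy $|z_i|^2\le M^{\varepsilon-1}$. For such a point, split the sum
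\[
\sum_i|\ip{e_{i,i+d}}Z|^2=\sum_i|\ip{v_{i+d}}{z_i}|^2
\]
into two parts with at most $\lceil M/2\rceil$ terms each. Within one part, each $v_{i+d}$ is, given the previous ones, uniform on the sphere of a subspace of dimension at least $M/2$. By \eqref{eq:exp} and Markov's inequality, this part exceeds $M^{2\varepsilon-1}$ with probability at most $2^M\exp(-M^{1+\varepsilon}/4)$. This allows a union bound over the net. By \eqref{eq:onesided}, with overwhelming probability the point of the net closest to $e'_{jm}$ is one of those we kept. The square root of the sum is $1$-Lipschitz in $Z$, so the theorem follows.
\end{proof}

Let $\Pi'$ be the projection onto the complex span of the vectors $e'_j$, and let
\[
Q_\eta=\phi_\eta(h_T\otimes1-1\otimes h_{T^c}),\qquad\text{so that}\qquad Q_\eta e'_{jm}=\phi_\eta(s'_j-s'_m)\,e'_{jm}.
\]
Lemma~\ref{lem:spec}(a) gives $\sum_d\max_j\phi_\eta(s'_j-s'_{j+d})\prec1+M\eta$. Hence Theorem~\ref{thm:deloc}, with $S$ and $T$ exchanged, yields
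\begin{equation}\label{eq:Q}
|\Pi'e_{il}|^2\prec1/M,\qquad\ip{e_{il}}{Q_\eta e_{il}}\prec\eta\quad\text{simultaneously for all }\eta\ge1/M .
\end{equation}
By Lemma~\ref{lem:dom}, a rotation for which the left side in Lemma~\ref{lem:rot} is at most $\eta$ satisfies
\begin{equation}\label{eq:PiQ}
\tilde\Pi'\le5Q_\eta .
\end{equation}

\subsection{The overlap matrix}

The inner products of the gradients of $s_i$ and $s'_j$ along the sphere form the real matrix
\[
\Gamma_{ij}=\Gamma^{ST}_{ij}=\Re\ip{e_i}{e'_j}-s_is'_j/M .
\]
For $x\in\mathbb R^M$, put $e(x)=\sum_ix_ie_i$. The vector $x^\top\Gamma$ is the projection of $(\Re\ip{e(x)}{e'_j})_j$ orthogonally to $s'$. Consequently
\begin{equation}\label{eq:GammaPi}
|x^\top\Gamma|\le|\Pi'e(x)|,\qquad\|\Gamma\|\le1 .
\end{equation}

For $2^p\le M$, let $\cB_p$ be the partition of $\{1,\dots,M\}$ into $2^p$ intervals obtained by repeated halving. Their lengths lie between $L/2$ and $2L$, where $L=M/2^p$. Let $E_p$ be the orthogonal projection of $\mathbb R^M$ onto the vectors which are constant on each interval of $\cB_p$. Let $P_I$ be the projection of $\cH$ onto the span of $(e_{il})_{i,l\in I}$.

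\begin{proposition}\label{prop:Gamma}
We have $\E\|\Gamma\|^2\prec\kappa^{1/14}$ and $\E\|E_p\Gamma\|_{\HS}^2\prec\kappa^{1/42}+2^p/M$.
\end{proposition}

\begin{proof}
Rotating $I$ acts on the range of $P_I$ as conjugation by $g$ on $|I|\times|I|$ matrices. This action is irreducible on the traceless matrices. We treat three ranges of scales in turn.

\emph{First step: intermediate scales.} For $I\in\cB_p$, let $x_I$ be a unit vector supported on $I$, constant on each half of $I$, and with sum zero. These vectors form an orthonormal basis of the range of $E_{p+1}-E_p$. Rotate $I$. By Schur's lemma, the conditional mean of $\tilde e(x_I)\tilde e(x_I)^*$ is at most $2P_I/|I|^2$. Apply \eqref{eq:PiQ} and \eqref{eq:Q} with $\eta=M^\varepsilon(\theta_I(2^{-p/2}+\kappa)+1/M)$, for arbitrary $\varepsilon>0$. We get
\[
\E|\Pi'e(x_I)|^2=\E|\tilde\Pi'\tilde e(x_I)|^2\prec(2^{-p/2}+\kappa)\,\E\theta_I+1/M .
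\]
Since $\sum_I\theta_I\le s_1\prec1$, this and \eqref{eq:GammaPi} give
\begin{equation}\label{eq:mid}
\E\|(E_{p+1}-E_p)\Gamma\|_{\HS}^2\prec2^{-p/2}+\kappa+2^p/M .
\end{equation}

\emph{Second step: fine scales.} Choose $p_*$ with $L=M/2^{p_*}\asymp M^{1/21}$. For $I\in\cB_{p_*}$, let $\Pi_I$ project onto the complex span of the vectors $e(x)$ with $x$ supported on $I$ and of sum zero. By \eqref{eq:GammaPi},
\[
\|(1-E_{p_*})\Gamma\|\le\Big\|\Pi'\sum_I\Pi_I\Big\| .
\]
Rotate all the intervals independently. By Lemma~\ref{lem:spec}(c), the event \eqref{eq:PiQ} with $\eta=LM^{\varepsilon-2/3}$ is overwhelming. On it,
\[
\Big\|\tilde\Pi'\sum_I\tilde\Pi_I\Big\|^2\le5\Big\|\sum_IO_I\Big\|,\qquad O_I=Q_\eta^{1/2}\tilde\Pi_IQ_\eta^{1/2}.
\]
Let $\E_g$ denote the mean over the rotations, under which the $O_I$ are independent. Schur's lemma gives $\E_g\tilde\Pi_I\le P_I/(|I|+1)$, so $\|\sum_I\E_gO_I\|\lesssim1/L$. By \eqref{eq:Q},
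\[
\E_g\Big\|\sum_I(O_I-\E_gO_I)\Big\|_{\HS}^2\le\sum_I(\Tr Q_\eta P_I)^2\prec ML^3\eta^2=L^5M^{2\varepsilon-1/3}.
\]
Thus $\E\|(1-E_{p_*})\Gamma\|^2\prec L^{-1}+L^{5/2}M^{-1/6}\lesssim M^{-1/21}\le\kappa$. Adding \eqref{eq:mid} over the levels in between, we obtain
\begin{equation}\label{eq:high}
\E\|(1-E_p)\Gamma\|^2\prec2^{-p/2}+\kappa\qquad(p\le p_*).
\end{equation}
By symmetry, the same bound holds for $\Gamma(1-E_p)$.

\emph{Third step: coarse scales.} Take $k=2^p\asymp\kappa^{-1/7}$ and $\zeta=\kappa^{1/2}$. Let $x$ and $y$ be the normalized indicator vectors of $I,J\in\cB_p$. We first replace $y$ by a smooth function of $s'$. Consider the open interval between the two quantiles of $\nu$ which correspond to the ends of $J$. Choose a deterministic smooth function $q$ supported in it, with values in $[0,|J|^{-1/2}]$, equal to $|J|^{-1/2}$ except within distance $\zeta$ of its endpoints, and with Lipschitz constant $\ell\asymp\zeta^{-1}\sqrt{k/M}$. By \eqref{eq:rigid},
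\begin{equation}\label{eq:qy}
|q(s')-y|^2\prec k\zeta .
\end{equation}
Put $Z=\sum_jq(s'_j)e'_j$ and $x^\circ=x-(x\cdot s)s/M$. Then
\[
\xi:=x^\top\Gamma q(s')=\Re\ip{e(x^\circ)}Z,\qquad x^\circ\cdot s=0,\qquad\|x^\circ\|_\infty\prec\sqrt{k/M},\qquad|\xi|\le|Z|\prec1 .
\]
The map $\Psi\mapsto Z$ is smooth on $\cH$. It is $\ell$-Lipschitz, since it is obtained by applying the odd extension of $q$ to the Hermitian dilation of a matrix.

This map commutes with the group $\mathrm U(\cH_T)\times\mathrm U(\cH_{T^c})$. So, given $s'$, its differential is $\dd Z=gOg^{-1}$, where $O$ is a fixed real-linear map of norm at most $\ell$ and $g$ is Haar distributed in that group. Let $Y$ be a fixed unit vector with $\|Y\|_T\le\kappa$. The function $g\mapsto\Re\ip Y{\dd Z[Y]}$ is $O(\ell\kappa)$-Lipschitz. Its mean is the normalized real trace $a$ of $O$, which does not depend on $Y$. Apply \eqref{eq:conc} to all such $Y$ in a $1/M$-net of the product vectors across $S$. Since $\|e_i\|_T\prec\kappa^2$, we get
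\begin{equation}\label{eq:iso}
\Re\ip{\ii e_i}{\dd Z[\ii e_i]}=a+O_\prec(\ell\kappa)\qquad\text{for all }i.
\end{equation}

Let $\partial_i$ denote differentiation along the measure-preserving flow $u_i\mapsto e^{\ii\vartheta}u_i$. Then $\partial_ie_i=\ii e_i$ and $\partial_i\Psi=\ii s_ie_i$. Summing over $i$ the identities $\E\,\partial_i(x_i^\circ\Re\ip{\ii e_i}Z\,\xi)=0$ gives
\[
\E\xi^2=\E\,\xi\sum_ix_i^\circ s_i\Re\ip{\ii e_i}{\dd Z[\ii e_i]}+\E\sum_ix_i^\circ\Re\ip{\ii e_i}Z\,\partial_i\xi .
\]
In the first sum, the term $a$ of \eqref{eq:iso} cancels because $x^\circ\cdot s=0$. What remains is $\prec\sqrt M\ell\kappa$. In the second sum, $\partial_i\xi=x_i^\circ\Re\ip{\ii e_i}Z+s_i\Re\ip{e(x^\circ)}{\dd Z[\ii e_i]}$. By Cauchy--Schwarz, this sum is at most
\[
\|x^\circ\|_\infty|Z|\,\big(\|x^\circ\|_\infty|Z|+s_1\ell\big)\prec k/(M\zeta).
\]
Hence $\E\xi^2\prec k\kappa^{1/2}$. Summing over the $k^2$ pairs $(I,J)$ and using \eqref{eq:qy}, we find $\E\|E_p\Gamma E_p\|^2\prec k^3\kappa^{1/2}\asymp\kappa^{1/14}$.

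Together with \eqref{eq:high} and its symmetric version, this proves the first claim. For the second, choose $2^{p_0}\asymp\kappa^{-1/21}$. Use $\|E_{p_0}\Gamma\|_{\HS}^2\le2^{p_0}\|\Gamma\|^2$, and add \eqref{eq:mid} over the levels from $p_0$ to $p-1$.
\end{proof}

\section{The general multipartite case}\label{sec:many}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every $\delta>0$, the following holds with a constant $C_\delta$ depending only on $\delta$. Let $\cF$ be a family of $K$ balanced cuts with $N(S,T)\ge M^\delta$ for all distinct $S,T\in\cF$. Then
\[
\TV\big(\mathrm{Law}((\lambda^S)_{S\in\cF}),\ \LP_M^{\otimes K}\big)\le C_\delta\,K^3M^{-c\delta}.
\]
\end{theorem}

The two theorems of the introduction are the cases $M=N^r$, $\delta=1/r$ and $M=2^{n/2}$, $\delta=2\varepsilon$. In the proof we may assume that $M$ is large and that $2\le K\le M$, so that $\delta\le1/2$. We put $\gamma=\kappa^{1/42}$, and we mark the objects attached to a cut with a superscript.

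\subsection{An exact integration by parts formula}

Let $(\tau_S)_{S\in\cF}$ be independent copies of $\tau$, independent of $\Psi$. Put $\sigma_\alpha=\tau_Ss_i^S$ for $\alpha=(S,i)$, and let $\mu$ be the law of $\sigma$. The spectra are obtained from $\sigma$ by squaring and normalizing within each cut, and this map sends $\mu_0$ to $\LP_M^{\otimes K}$. It is therefore enough to bound $\TV(\mu,\mu_0)$. Fix $F$ and $G_t$ as in Section~\ref{sec:OU}. All estimates will be uniform in $F$.

For a given $S$, the sample is parametrized by $(\sigma_{(S,i)})_i$, the two Schmidt bases of $S$, and $(\tau_T)_{T\ne S}$. These groups of variables are independent, and $\tau_S\Psi$ is Gaussian. For $\alpha=(S,i)$, let $\cD_\alpha$ be the derivative with respect to $\sigma_\alpha$ in these coordinates. Then
\begin{equation}\label{eq:D}
\cD_\alpha\Psi=\tau_S^{-1}\big(e_i^S-s_i^S\Psi/M\big),\qquad\cD_\alpha\tau_S=s_i^S/M,\qquad\E\,\cD_\alpha\Phi=\E\,b_\alpha\Phi .
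\end{equation}
The last identity holds for every bounded $\Phi$ which has an integrable derivative and is locally Lipschitz where all cuts have simple positive singular values. Indeed, the density of $\mu_0$ vanishes on the boundary of its support. Also, the exceptional set is semialgebraic of codimension at least two, so almost every coordinate line misses it. For the same reason, almost every orbit of a circle group acting on the Schmidt bases misses it.

On functions of $\sigma$ we have $\cD=(1+\cG)\nabla$. Here $\cG$ is the $KM\times KM$ matrix whose diagonal blocks vanish and whose other blocks are $(\tau_T/\tau_S)\Gamma^{ST}$. Taking $\Phi=\partial_\alpha G_t(\sigma)$ in \eqref{eq:D} and summing over $\alpha$, we obtain
\begin{equation}\label{eq:stein}
\E\,\cL G_t(\sigma)=-\frac1{2M}\,\E\ip{\cG}{\nabla^2G_t(\sigma)}_{\HS}.
\end{equation}

\subsection{The long time regime}

Theorem~\ref{thm:deloc} only gives $\|\Gamma^{ST}\|_{\HS}\prec1$. To make \eqref{eq:stein} small, we must use cancellation in the expectation.

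\begin{proposition}\label{prop:long}
Uniformly in $t>0$,
\[
|\E\,\cL G_t(\sigma)|\prec K^3\Big(\frac{\gamma^{1/6}}t+\frac{\gamma^{-1/3}}{Mt^{3/2}}\Big).
\]
\end{proposition}

\begin{proof}
Fix $S\ne T$ and use the notation of Section~\ref{sec:two}. Put $H_{ij}=(\tau_T/\tau_S)\,\partial_{(S,i)}\partial_{(T,j)}G_t(\sigma)$, and let $\nabla H$ be its gradient in $\sigma$, with the prefactor held fixed. By \eqref{eq:smooth},
\[
\|H\|_{\HS}\prec M/t,\qquad\|\nabla H\|_{\HS}\prec(M/t)^{3/2}.
\]
Choose $p$ with $L=M/2^p\asymp\gamma^{-1/3}$. Lemma~\ref{lem:spec}(c) gives
\begin{equation}\label{eq:theta}
\max_{I\in\cB_p}\theta_I\prec LM^{-2/3},\qquad\sum_{I\in\cB_p}|I|\,\theta_I^2\prec L^2/M .
\end{equation}
With $y_i=\sum_jH_{ij}e'_j$, we have the identity
\begin{equation}\label{eq:split}
\ip\Gamma H_{\HS}=\ip{E_p\Gamma}H_{\HS}-\frac1M\big((1-E_p)s\big)^\top Hs'+\sum_{I\in\cB_p}\frac1{|I|}\sum_{\substack{i,l\in I\\ i<l}}\Re\ip{e_i-e_l}{y_i-y_l}.
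\end{equation}
By Proposition~\ref{prop:Gamma}, the mean of the first term is $\prec(\gamma+1/L)^{1/2}M/t\lesssim\gamma^{1/6}M/t$. By \eqref{eq:theta}, the second term is $\prec L/t$, which is smaller.

For the third term, fix $i<l$ in $I$. Rotate the pairs $(u_i,u_l)$ and $(v_i,v_l)$ by the same real angle, keeping $s$ and all the variables $\tau_U$, $U\in\cF$, fixed. This flow preserves the measure. With $f=e_{il}+e_{li}$, its generator satisfies
\[
\partial f=-2(e_i-e_l),\qquad\partial\Psi=(s_i-s_l)f .
\]
Since $\E\,\partial\Re\ip f{y_i-y_l}=0$, we get
\[
\E\Re\ip{e_i-e_l}{y_i-y_l}=\tfrac12\,\E\,(s_i-s_l)\,(\Xi^{(1)}_{il}+\Xi^{(2)}_{il}),
\]
where
\[
\Xi^{(1)}_{il}=\sum_j(H_{ij}-H_{lj})\Re\ip f{\dd e'_j[f]},\qquad
\Xi^{(2)}_{il}=\sum_j\Re\ip f{e'_j}\ \dd(H_{ij}-H_{lj})[f].
\]
The gain comes from the fact that both expressions are quadratic in the overlaps.

Put $\beta_{I,jm}=|P_Ie'_{jm}|^2+|P_Ie'_{mj}|^2$. By \eqref{eq:debound}, we have $|\ip f{\dd e'_j[f]}|\lesssim\sum_mw'_{jm}\beta_{I,jm}$. By Theorem~\ref{thm:deloc}, $\sum_I\beta_{I,jm}\prec L/M$. Also $\sum_{i\in I}|H_{ij}|\le\sqrt{2L}\,|H_{\cdot j}|$. So the terms $\Xi^{(1)}$ contribute to the mean of \eqref{eq:split} at most a constant times the mean of
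\[
\max_I\theta_I\,\sum_{j,m}w'_{jm}\sum_I\beta_{I,jm}\sum_{i\in I}|H_{ij}|\ \prec\ L^{5/2}M^{-5/3}\,|\omega'|\,\|H\|_{\HS}.
\]
By Lemma~\ref{lem:spec}(d), this mean is $\prec L^{5/2}M^{-1/6}\,M/t\lesssim\gamma^{1/6}M/t$.

In the direction $f$, the derivative of $\sigma_{(U,k)}$ is $\tau_U\Re\ip{e_k^U}f$, which vanishes for $U=S$. By \eqref{eq:Q}, these numbers form a vector of norm $\prec\sqrt{K/M}$, and $|\Pi'f|\prec M^{-1/2}$. Hence
\[
\Xi^{(2)}_{il}\prec\sqrt K\,M^{-1}\big(\|\nabla H_{i\cdot}\|_{\HS}+\|\nabla H_{l\cdot}\|_{\HS}\big).
\]
By Cauchy--Schwarz and \eqref{eq:theta}, the total contribution of these terms is
\[
\prec\frac{\sqrt K}M\Big(\sum_I|I|\,\theta_I^2\Big)^{1/2}\|\nabla H\|_{\HS}\prec\sqrt K\,L\,t^{-3/2}.
\]
We conclude by summing over the pairs $(S,T)$ in \eqref{eq:stein}.
\end{proof}

\subsection{The short time regime}

The bound of Proposition~\ref{prop:long} is useful only for $t\gg M^{-2}$. For shorter times we use the invertibility of $1+\cG$ instead.

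\begin{proposition}\label{prop:short}
Uniformly in $t_0>0$, we have $|\E\,G_{t_0}(\sigma)-\E F(\sigma)|\prec K^3\gamma\,(1+M\sqrt{t_0})$.
\end{proposition}

\begin{proof}
\emph{First step.} We show that
\begin{equation}\label{eq:DG}
\E\|\cD\cG\|_{\HS}\prec K^2M^{1/2},\qquad\text{where}\quad\|\cD\cG\|^2_{\HS}=\sum_\beta\|\cD_\beta\cG\|_{\HS}^2 .
\end{equation}
Fix cuts $S\ne T$ and $U$, and consider the array $\cD_{(U,k)}\cG_{(S,i),(T,j)}$ indexed by $(i,j,k)$. By \eqref{eq:D}, the matrices $(\cD_{(U,k)}s_i^S)$ and $(\cD_{(U,k)}s_j^T)$ have operator norm at most $1/\tau_U$, and the vector $(\cD_{(U,k)}\tau_U)$ has norm $M^{-1/2}$. Also $\|\Gamma^{ST}\|_{\HS}\le\sqrt M$. So the derivatives of $\tau_T/\tau_S$ and of $s_i^Ss_j^T/M$ contribute arrays of Hilbert--Schmidt norm $\prec1$.

By \eqref{eq:de}, $\dd e_i^S[\Psi]=0$. We are left with the array $\Re\ip{e_j^T}{\dd e_i^S[e_k^U]}$ and its analogue with $S$ and $T$ exchanged. This array vanishes if $U=S$, again by \eqref{eq:de}. If $U\ne S$, then \eqref{eq:debound} and \eqref{eq:Q} show that, for fixed $i$, its Hilbert--Schmidt norm in $(j,k)$ is $\prec\omega_i^S/M$. Summing over $i$ and over all triples of cuts gives
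\[
\|\cD\cG\|_{\HS}\prec K^{3/2}+\frac KM\sum_S|\omega^S| .
\]
Lemma~\ref{lem:spec}(d) now implies \eqref{eq:DG}. Since $|b_{(S,i)}|\lesssim M\sigma_{(S,i)}+\omega_i^S/\tau_S$, it also implies $\E|b|\prec KM^{3/2}$.

\emph{Second step.} Let $\chi=\min\{1,(2-\|\cG\|/\gamma)_+\}$. By Proposition~\ref{prop:Gamma},
\begin{equation}\label{eq:chi}
\E(1-\chi)\le\gamma^{-2}\,\E\|\cG\|^2\prec K^2\gamma .
\end{equation}
On the support of $\chi$, the matrix $R=(1+\cG)^{-1}$ exists and $\|R-1\|\lesssim\gamma$. For $\varphi=\partial_\alpha G_t(\sigma)$, write $\partial_\alpha\varphi=\sum_\beta R_{\alpha\beta}\cD_\beta\varphi$ and integrate by parts with \eqref{eq:D}. This gives
\[
\E\,\chi\,(\partial_\alpha\varphi-b_\alpha\varphi)=\E\,\varphi\,\xi_\alpha,\qquad
\xi_\alpha=\chi\,\big((R-1)b\big)_\alpha-\sum_\beta\cD_\beta(\chi R_{\alpha\beta}).
\]
We have $\cD_\beta R=-R(\cD_\beta\cG)R$ and $|\cD_\beta\chi|\le\gamma^{-1}\|\cD_\beta\cG\|$. Therefore
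\[
|\xi|\lesssim\gamma|b|+\big(\gamma^{-1}+\sqrt{KM}\big)\|\cD\cG\|_{\HS},
\]
and the first step gives $\E|\xi|\prec K^3\gamma M^{3/2}$. By \eqref{eq:L} and \eqref{eq:smooth},
\[
|\partial_t\,\E\,\chi G_t(\sigma)|=\frac1{2M}\,|\E\,\xi\cdot\nabla G_t(\sigma)|\prec K^3\gamma Mt^{-1/2}.
\]
We integrate over $(0,t_0]$, using that $G_t\to F$ boundedly as $t\to0$, and we remove $\chi$ with \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t_0=\gamma^{-1}M^{-2}$ and $t_1=2\log M$. Proposition~\ref{prop:short}, and Proposition~\ref{prop:long} integrated over $[t_0,t_1]$, give
\[
|\E F(\sigma)-\E\,G_{t_1}(\sigma)|\prec K^3\big(\gamma^{1/2}+\gamma^{1/6}\log(t_1/t_0)+\gamma^{-1/3}\gamma^{1/2}\big)\prec K^3\gamma^{1/6}.
\]
By \eqref{eq:smooth}, $G_{t_1}$ is $O(M^{-3/2})$-Lipschitz. Under both $\mu$ and $\mu_0$, the mean of $|\sigma|^2$ is $KM$. Hence $\E\,G_{t_1}(\sigma)$ differs from $\int G_{t_1}\dd\mu_0=\int F\,\dd\mu_0$ by $O(\sqrt K/M)$. Total variation can be tested on continuous functions, so
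\[
\TV(\mu,\mu_0)\prec K^3\gamma^{1/6}=K^3M^{-\delta/3024}.
\]
The theorem follows with $c=1/4000$.
\end{proof}

\subsection{Applications and sharpness}

The extreme Schmidt coefficients over all balanced bipartitions measure how far a state is from being maximally entangled across each of them. Their limit laws can now be read off.

\begin{corollary}
Consider $2r$ parties of dimension $N\to\infty$, and put $M=N^r$ and $K=\frac12\binom{2r}r$. Let $F_2$ be the Tracy--Widom distribution function. With $S$ ranging over the balanced cuts,
\[
\Prob\Big(M^3\min_S\lambda_M^S>x\Big)\to e^{-Kx}\quad(x\ge0),\qquad
\Prob\Big(M\max_S\lambda_1^S\le4+2^{4/3}M^{-2/3}x\Big)\to F_2(x)^K .
\]
\end{corollary}

\begin{proof}
For a single cut, the limits are $e^{-x}$ \cite{MBL08} and $F_2(x)$ \cite{Nec07}. Complementary cuts have the same spectrum, and Theorem~\ref{thm:main} applies to one cut from each complementary pair.
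\end{proof}

Finally, two spectra cannot become independent unless the separation of the cuts tends to infinity. In particular, independence fails when $\cH_B$ and $\cH_C$ have fixed dimension, which is the regime where freeness fails in \cite{DLN18}.

\begin{proposition}\label{prop:lower}
There is an absolute constant $c_1>0$ such that any two balanced cuts satisfy
\[
\TV\big(\mathrm{Law}(\lambda^S,\lambda^T),\ \LP_M^{\otimes2}\big)\ge c_1\,N(S,T)^{-4}.
\]
\end{proposition}

\begin{proof}
Consider the operator which swaps the two copies of $\cH_S$ in $\cH\otimes\cH$. Let $\Sigma_S$ be the traceless part of its restriction to the symmetric subspace. The centered purity of the marginal is $f_S=\ip{\psi^{\otimes2}}{\Sigma_S\psi^{\otimes2}}$. The partial trace of $\Sigma_S$ over one copy of $\cH$ commutes with $\mathrm U(\cH_S)\times\mathrm U(\cH_{S^c})$, so it vanishes. By Wick's formula, $\E f_Sf_T$ is then a multiple, depending only on $M$, of
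\[
\Tr\Sigma_S\Sigma_T=\frac{M^2}2\Big(N_A^2+N_B^2-\frac{4M^2}{M^2+1}\Big).
\]
The case $S=T$ corresponds to $(N_A,N_B)=(M,1)$. The correlation coefficient of $f_S$ and $f_T$ is therefore
\[
\frac{(N_A^2+N_B^2)(M^2+1)-4M^2}{(M^2-1)^2}\ \ge\ \frac1{5N(S,T)^2}.
\]
Since $\tau^4f_S$ is a polynomial of degree four in Gaussian variables and $\tau$ is independent of $f_S$, hypercontractivity gives $\E f_S^4\lesssim(\E f_S^2)^2$. The covariance is the integral of $f_Sf_T$ against the difference of the two laws in the statement. By Cauchy--Schwarz, the correlation coefficient is thus at most a constant times the square root of their total variation distance.
\end{proof}

\end{document}
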